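\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}

\title[Sample complexity of manifold reconstruction]{The sample complexity of reconstructing a Riemannian manifold from noisy distances}
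\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many random points of a closed $n$-dimensional Riemannian manifold are needed to recover it, up to Lipschitz distance $\de$, from noisy and partly missing measurements of their mutual distances. For bounded curvature, Fefferman, Ivanov, Lassas and Narayanan showed that about $\de^{-3n}$ points suffice, and later results on denoising distances lead to $\de^{-3(n+5)/4}$. We lower the exponent to $\max\{2,(2n+3)/4\}$, which is within $1/4$ of the best possible for $n=2,3$. If $k\ge1$ derivatives of the curvature are also bounded and $n\le\max\{4,2k+1\}$, we determine the minimax number of points up to a constant factor: it is $\de^{-1-(n+1)/(2k+4)}\sqrt{\log(1/\de)}$. For every fixed $k$, missing data make this rate unattainable in high dimensions.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Inverse problems, manifold learning, minimax rates, tensor tomography.

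\section{Introduction}

Suppose that $N$ points are drawn at random from an unknown Riemannian manifold $(M,g)$, and that some of their mutual distances are measured with errors of a fixed size. We ask how large $N$ must be before these numbers determine $(M,g)$ up to a $(1+\de)$-bi-Lipschitz diffeomorphism. The problem models travel time imaging in which neither the medium nor the positions of the sensors are known. Fefferman, Ivanov, Lassas and Narayanan \cite[Theorem 1]{FILN} proved that $N=C\de^{-3n}(\log^2(1/\theta)+\log^8(1/\de))$ points suffice with probability $1-\theta$. We improve this bound under the same hypotheses, and we find the optimal bound when the manifold is somewhat smoother.

\subsection{The main results}

Let $n\ge2$ and $k\ge0$ be integers, and put $s=k+2$. Let $\MM_k$ be the class of smooth, closed, connected Riemannian $n$-manifolds with
\[
|\mathrm{Sec}_M|\le\Lambda^2,\quad \diam M\le D,\quad \inj M\ge i_0,\quad
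|\nabla^j\mathrm{Rm}|\le\Lambda^{j+2}\ \ (1\le j\le k).
\]
The class $\MM_0$ and the following model are those of \cite{FILN}.

\begin{definition}\label{def:data}
The points $X_1,\dots,X_N\in M$ are independent, with an unknown law $\mu$ such that $0<\rho_{\min}\le d\mu/d\mathrm{vol}\le\rho_{\max}$. For each unordered pair $i\ne j$ let $D_{ij}=d_M(X_i,X_j)+\eta_{ij}$. The errors $\eta_{ij}$ are i.i.d., independent of the points, and satisfy $\E\eta_{ij}=0$, $\E\eta_{ij}^2=\sigma^2$ and $\E e^{|\eta_{ij}|}=\beta<\infty$.
\end{definition}

\begin{definition}\label{def:missing}
Given the points, each $D_{ij}$ is \emph{observed} with probability $\Phi(X_i,X_j)$, independently of the other pairs and of the errors. Here $\Phi$ is an unknown symmetric measurable function with
\[
c_1\Phi^1(d_M(x,y))\le\Phi(x,y)\le c_2\Phi^1(d_M(x,y)),
\]
where $0<c_1<1<c_2$ and $\Phi^1\colon[0,\infty)\to[0,1]$ is non-increasing, $\Phi^1(0)=\phi_0>0$, $\|\Phi^1\|_{C^1}\le H$. The \emph{data} are the observed pairs $\{i,j\}$ and their values $D_{ij}$.
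\end{definition}

We call $n,k$ and the constants above the \emph{model parameters}. Put
\[
a_*=1+\frac{n+1}{2s},\qquad a'=\frac{(s+1)\max\{n,s\}}{s^2},\qquad
a''=\frac n{2s}\Big(1+\frac1{4s+4}\Big)-\frac1s .
\]

\begin{theorem}\label{thm:upper}
There are $C_0,\de_0>0$, depending only on the model parameters, with the following property. Let $M\in\MM_k$, $0<\de<\de_0$, $0<\theta<\frac12$ and $\la_0=\log\frac1{\de\theta}$. Assume that
\begin{equation}\label{eq:N}
N\ge\begin{cases}
C_0\big(\de^{-\max\{2,(2n+3)/4\}}\la_0+\la_0^2\big),&k=0,\\[2pt]
C_0\big(\de^{-a_*}\la_0^{1/2}+\de^{-a'}\la_0+\la_0^2\big),&k\ge1.
\end{cases}
\end{equation}
Then from the data one can determine $M^*\in\MM_k$ such that, with probability at least $1-\theta$, there is a diffeomorphism $F\colon M^*\to M$ with
\begin{equation}\label{eq:lip}
(1+\de)^{-1}\le\frac{d_M(F(x),F(y))}{d_{M^*}(x,y)}\le1+\de\qquad\text{for all }x\ne y.
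\end{equation}
For $k=0$ one obtains, on the same event, all distances $d_M(X_i,X_j)$ with error at most $\de$.
\end{theorem}

The output obeys the same curvature bound as $M$. By \eqref{eq:lip} and the injectivity radius estimate of \cite{FIKLN}, it also satisfies $\inj M^*\ge(1-C\de)\min\{\inj M,\pi/\Lambda\}$.

\begin{theorem}\label{thm:lower}
Let $D\ge\sqrt n$, $i_0\le\frac14$, $\rho_{\min}\le\frac12$, $\rho_{\max}\ge2$ and $\theta\le\frac18$, and let $\de$ be small. Consider any procedure that achieves \eqref{eq:lip} with probability at least $1-\theta$ for all $M\in\MM_k$ and all admissible $\mu$.
\begin{enumerate}
\item If the errors are Gaussian with $\sigma>0$ and no data are missing, then $N\ge c\,\de^{-a_*}\la_0^{1/2}$.
\item Let $\Phi^1$ vanish on $[\frac18,\infty)$, and let $c_1$ be small in terms of $n$ and $k$. If the procedure works for all admissible $\Phi$, then $N\ge c\,\de^{-a''}$, whatever the law of the errors.
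\end{enumerate}
\end{theorem}

For $k\ge1$, the inequality $a'<a_*$ is equivalent to $n\le\max\{4,2k+1\}$. This gives the following.

\begin{corollary}\label{cor}
Let $k\ge1$ and $n\le\max\{4,2k+1\}$, and fix $\theta\le\frac18$. As $\de\to0$, a sample of size
\[
N=C\,\de^{-1-\frac{n+1}{2k+4}}\sqrt{\log(1/\de)}
\]
suffices for \eqref{eq:lip}. In the setting of Theorem \ref{thm:lower}(1), this is optimal up to the value of $C$.
\end{corollary}

\begin{remark}
Some restriction on $n$ is necessary in Corollary \ref{cor}, since $a''>a_*$ when $n>4(s+1)(2s+3)$. We do not determine the optimal exponent outside the range of the corollary. In particular, for $k=0$ we only place it in $[\frac74,2]$ when $n=2$ and in $[2,\frac94]$ when $n=3$; the exponents in \cite{FILN} are $6$ and $9$. Our procedure searches over the class $\MM_k$, and we claim no bound on its running time.
\end{remark}

\subsection{Idea of the proof}

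We refine an approximate manifold and approximate positions of the sample points together, halving the error in each round. Suppose that the current error is $\de$, and let $r=\de^{1/s}$. In suitable coordinates the error $h$ of the metric varies on the scale $r$. By the eikonal equation, $h$ is essentially the derivative along geodesics of the error of the distance function.

To recover $h$ near a point, we integrate this equation against test functions on the unit sphere bundle. For $k=0$ they are supported over a ball of radius about $r$. For $k\ge1$ the nonlinear terms are smaller, and we can use all geodesics of a fixed length that cross this ball, as in filtered backprojection. The errors in the positions may be much larger than $\de$. We show that the data force them to be close to the values of a vector field, which amounts to a change of coordinates.

These arguments give a deterministic stability estimate. The Hahn--Banach theorem converts it into linear tests on the data, so $\mu$ and $\Phi$ never have to be estimated.

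\subsection{Earlier results}

The method of \cite{FILN} is to estimate distances in a net with error $\de^{3/2}$ and then apply a refinement of the deterministic theory of \cite{FIKLN}. Later work has concentrated on the first step. Up to logarithms, Fefferman, Marty and Ren \cite{FMR} recover distances with error $N^{-1/(2n+2)}$ when the mean of a measurement is an unknown function of the distance. Huang, Jiradilok and Mossel obtain the error $N^{-1/(n+2)}$ in \cite{HJM1} and $N^{-2/(n+5)}$ in \cite{HJM2}, and they treat metric measure spaces in \cite{HJM3}. These papers cover observation models that we do not, such as random geometric graphs, and the algorithms in \cite{FMR,HJM1,HJM2} run in polynomial time. Further results on recovering distances are announced in \cite{FMR}.

Inserting the rate of \cite{HJM2} in the method of \cite{FILN} gives $N\approx\de^{-3(n+5)/4}$. A single sample point cannot be located more precisely than $N^{-1/2}$, so the requirement of accuracy $\de^{3/2}$ keeps that method above $\de^{-3}$ in any case. For $k=0$, Theorem \ref{thm:upper} also improves the rate for distances in the present model, to $N^{-\min\{1/2,\,4/(2n+3)\}}$ up to logarithms.

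We use \cite[Theorem 2]{FILN}, at a fixed accuracy, to start the iteration. Splitting a tensor into solenoidal and potential parts is classical in tensor tomography \cite{Sh,SU}. Passing from a stability estimate to linear estimators is an idea from optimal recovery, see Donoho \cite{Do}. For statistical tomography with known sensor positions, see \cite{JS,TZ}.

\subsection{Notations}

Constants $C,c$, and those implied by $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on the model parameters. We write $\nabla_x,\nabla_y$ for derivatives in the first and second variable, and $\Lie_Z$ for the Lie derivative. Fix a small $R\in(0,1)$ such that $100R<i_0$, such that $\Phi\ge c_1\phi_0/2$ at distances below $100R$, and such that the following standard facts hold on every $M\in\MM_k$.

\smallskip
(G1) Every ball of radius $100R$ lies in a harmonic chart in which $\frac12\le(g_{ab})\le2$ and $g_{ab}$ is bounded in the Zygmund space $C^s_*$; see \cite{HH,AKKLT}. By Schauder estimates, the transition maps are bounded in $C^{s+1}$, and a harmonic function $f$ on a ball of radius $t\le R$ satisfies $|\partial^jf|\lesssim t^{-j}\sup|f|$ on the half ball, for $j\le s+1$. All charts below are of this kind.

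(G2) The covariant derivatives of $d^2$ of order at most $s$ are bounded on $\{d<100R\}\subset M\times M$.

(G3) For $d(x,y)<100R$, let $Y=\exp_x^{-1}y$ and let $\mathcal P\colon T_yM\to T_xM$ be the radial parallel transport. If $y$ moves with unit velocity $v$ and $\vt=\mathcal Pv$, then
\[
\dot Y=\vt+O(|Y|\,|Y\wedge\vt|),\qquad\dot{\mathcal P}=O(|Y\wedge\vt|).
\]
If $x$ moves with unit velocity $v$, then $\dot Y=-v+O(|Y|^2)$ and $\dot{\mathcal P}=O(|Y|)$. Dots denote covariant derivatives. In particular, $\nabla_y^2(d^2/2)=g+O(d^2)$.

\smallskip
Facts (G2) and (G3) follow from the Jacobi equation and its derivatives, and (G3) uses only the bound on the sectional curvature.

\section{Reformulation as a refinement step with several parameters}

We choose first a large constant $K$, then a small constant $\al\le1/K$, and finally a small upper bound for $\de$. Implied constants never depend on $K$ or $\al$, and $o(\cdot)$ refers to $\de\to0$ with $K,\al$ fixed. Define
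\begin{gather*}
r=\de^{1/s},\qquad\tau=\al^2\de r,\qquad\om=(\tau/L)^{1/s},\\
(L,\e,\nu)=\begin{cases}
\big(\al^3r^{\max\{0,1-3/n\}},\ K\de,\ \frac{n+2}2\big),&k=0,\\[2pt]
\big(R,\ \al^3\sqrt{\de r},\ \frac{n+1}2\big),&k\ge1.
\end{cases}
\end{gather*}
We shall use pairs at distance about $L$, interpolate on balls of radius $\om$, and allow errors $\e$ in the positions and a bias $\tau$ in the distances. Substitution shows that
\begin{equation}\label{eq:rel}
\begin{gathered}
r+\om=o(L),\qquad K\de\le\e=o(L\om),\qquad \e=o(r),\qquad\e^2=o(\de),\\
\e^2/L+\e L\de/r\lesssim\tau .
\end{gathered}
\end{equation}
Write $N_L=NL^n$ and $N_\om=N\om^n$. Fix a smooth $\chi\ge0$ that is supported in $(1,2)$, is positive on $[\frac54,\frac74]$, and has integral $1$.

A \emph{configuration} is a manifold $M\in\MM_k$ with marked points $z_1,\dots,z_N$. The \emph{true configuration} is the unknown manifold with the points $X_i$. Given a configuration and vectors $e_i\in T_{z_i}M$, put
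\begin{gather*}
\chi_i(y)=\chi(d(z_i,y)/L),\qquad v_i(y)=\nabla_yd(z_i,y),\\
\A e(y)=\frac1{N_L}\sum_i\chi_i(y)\ip{e_i}{\nabla_xd(z_i,y)}\,v_i(y).
\end{gather*}
By (G2),
\begin{equation}\label{eq:A}
\|\A e\|_{C^2}\lesssim N^{-1}\sum_i|e_i|\qquad\text{if }k\ge1.
\end{equation}

\begin{definition}
A configuration $(\tilde M,\tilde z)$ is \emph{$\de$-close to} $(M,z)$ if there is a homeomorphism $F\colon\tilde M\to M$ with bi-Lipschitz constant less than $1+\de$ such that $F(\tilde z_i)=\exp_{z_i}e_i$, where $|e_i|<\e$ for all $i$ and, if $k\ge1$, also $\|\A e\|_{C^1}<K\de$.
\end{definition}

The last condition prevents the points from being displaced coherently by an approximate isometry of size $\e$.

\begin{theorem}\label{thm:step}
There are $K,\al,\de_1,C_2$, depending only on the model parameters, such that the following holds for $\de\le\de_1$. Retain each pair independently with probability $p$. Let $P=p^{-4(n+1)}$ and $\la\ge\log N$, and assume that
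\begin{equation}\label{eq:cond}
N_\om\ge C_2P\la,\qquad N_L\e^2\ge C_2P^2\la,\qquad NL^{n/2}\de r^\nu\ge C_2P\la^{1/2}.
\end{equation}
Let a configuration, the \emph{pilot}, be determined without using the values $D_{ij}$ of the retained pairs. From the pilot and the retained data one can determine a new configuration such that, outside an event of probability $e^{-\la}$, if the true configuration is $\de$-close to the pilot, then it is $\frac\de2$-close to the new one.
\end{theorem}

\subsection{Density of the observed pairs}

Call $i$ and $j$ \emph{adjacent} if their pair is observed and retained. Let $c_*$ be the small constant fixed in the proof of Lemma \ref{lem:sampling}.

\begin{lemma}\label{lem:design}
If $C_2$ is large, the following holds with probability at least $1-\frac12e^{-\la}$. Suppose that the true configuration is $\de$-close to $(M,z)$, and let $B=B(y,t)\subset M$ with $c_*\om\le t\le5R$. Then $B$ contains $O(Nt^n)$ points $z_j$. Moreover, for every set $I$ of at most $n+1$ indices $i$ with $d(z_i,y)\le20R$, at least $cp^{n+1}Nt^n$ indices $j$ with $z_j\in B$ are adjacent to all of $I$.
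\end{lemma}

\begin{proof}
Since $\e=o(\om)$, it suffices to prove the corresponding statement on the true manifold, for dyadic radii $t\ge c_*\om/100$ and centres in a $t$-net. There are $N^{O(1)}$ choices of the ball and of $I$. Given $(X_i)_{i\in I}$, the two counts among $j\notin I$ are binomial. Their means are $O(Nt^n)$ and at least $cp^{n+1}Nt^n$, respectively. Chernoff's bound and the first condition in \eqref{eq:cond} finish the proof.
\end{proof}

\subsection{The first approximation}

\begin{lemma}\label{lem:start}
If $N\ge C\log^2(N/\theta)$, one can determine a configuration to which, with probability at least $1-\theta/2$, the true one is $\de$-close for all $\de\in[\de_1/2,\de_1]$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2]{FILN} there is $r_1>0$ with the following property. For small $\e_1$ and $N\ge C(\e_1)\log^2(1/\theta')$, one can estimate $\min\{d(X_1,X_2),r_1\}$ within $\e_1$ with probability at least $1-\theta'$. Apply this to every pair, after relabelling, with $\theta'=\theta/(4N^2)$. Also, the sample is $\e_1$-dense with probability at least $1-\theta/4$. Choose any configuration whose points are $2\e_1$-dense and whose truncated distances are within $2\e_1$ of the estimates.

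We claim that, uniformly as $\e_1\to0$, there is a homeomorphism $F$ between the two manifolds with bi-Lipschitz constant tending to $1$ and with $\max_id(F(X_i),z_i)\to0$. Otherwise take a sequence of counterexamples. By Cheeger--Gromov compactness \cite{Pe}, along a subsequence both manifolds converge in $C^{1,1/2}$, and the sets $\{(X_i,z_i)\}$ converge to a correspondence that preserves $\min\{d,r_1\}$. The limits are length spaces, so this correspondence is an isometry. Composing it with the diffeomorphisms that realize the convergence gives a contradiction. By \eqref{eq:A}, a small fixed $\e_1$ proves the lemma.
\end{proof}

\section{Deterministic estimates for the linearized problem}

In this section $(M,g,z)$ is the pilot. We assume \eqref{eq:cond} and the counting bounds of Lemma \ref{lem:design}. Let $E$ be the set of adjacent pairs with $L/2\le d(z_i,z_j)\le3L$, and let $\Omega=\{L/4\le d\le4L\}\subset M\times M$.

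\subsection{Linearization}

Consider triples $\Xi=(h,U,e)$, where $h$ is a smooth symmetric $2$-tensor, $U$ is a smooth symmetric function on $\Omega$, and $e_i\in T_{z_i}M$. Let $\KK$ be the symmetric convex set defined by
\begin{gather}
|h|+r|\nabla h|\le\de,\qquad|U|+r|\nabla_yU|\le L\de,\qquad|\nabla_y^jU|\le L\ \ (j\le s),\label{eq:K1}\\
|2\ip{\nabla_yd}{\nabla_yU}-h(\nabla_yd,\nabla_yd)|\le(L\de/r)^2,\label{eq:K2}\\
|e_i|\le\e,\qquad\|\A e\|_{C^1}\le K\de\ \text{ if }k\ge1.\label{eq:K3}
\end{gather}
Define $T\Xi\in\R^E$ by
\[
(T\Xi)_{ij}=U(z_i,z_j)+\ip{e_i}{\nabla_xd(z_i,z_j)}+\ip{e_j}{\nabla_yd(z_i,z_j)} .
\]

\begin{lemma}\label{lem:lin}
A configuration that is $\de$-close to the pilot is isometric to one of the form $(M,\tilde g,\tilde z)$, with $\tilde z_i=\exp_{z_i}e_i$, such that $\Xi=(\tilde g-g,\tilde d-d,e)\in C\KK$ and
\begin{equation}\label{eq:lin}
\tilde d(\tilde z_i,\tilde z_j)=d(z_i,z_j)+(T\Xi)_{ij}+O(\tau)\qquad\text{on }E.
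\end{equation}
If $k\ge1$, then also $\|\tilde d-d\|_{C^2(\Omega)}\lesssim\de/r^2$.
\end{lemma}

\begin{proof}
Transport the configuration by the diffeomorphism of Proposition \ref{prop:gauge}. This changes each $e_i$ by $O(\de r)$, so \eqref{eq:K3} holds up to a factor $2$. It also gives the bounds on $h=\tilde g-g$, and hence $U=\tilde d-d=O(\de d)$.

If $k\ge1$, then $U$ is bounded in $C^s$ near $\Omega$ by (G2). Interpolation gives $|\nabla^jU|\lesssim\de r^{-j}$ for $j\le s$.

If $k=0$, the two connections differ by $O(r)$. By (G3), $\nabla^2_y(\tilde d^2-d^2)=O(L^2+\de+rL)=O(L^2)$ for $d\le5L$. Since $\tilde d^2-d^2=O(\de L^2)$, interpolation on the scale $r$ gives $\nabla_y(\tilde d^2-d^2)=O(rL^2)$. Hence $\nabla_yU=O(rL)=O(L\de/r)$. Subtracting the identities $d\,\nabla_y^2d=\nabla_y^2(d^2/2)-\nabla_yd\otimes\nabla_yd$ for $d$ and $\tilde d$, we get $\nabla_y^2U=O(L)$.

The difference of the two eikonal equations reads
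\[
2\ip{\nabla_yd}{\nabla_yU}-h(\nabla_yd,\nabla_yd)=O(|\nabla_yU|^2+\de^2),
\]
which gives \eqref{eq:K2} up to a constant. Finally, Taylor's formula for $\tilde d$ gives \eqref{eq:lin} with remainder $O(\e^2/L+\e L\de/r)$. This is $O(\tau)$ by \eqref{eq:rel}.
\end{proof}

Let $\NN\subset\R^E$ be the set of sums $u'+u''+u'''$ with
\[
\|u'\|_\infty\le\tau,\qquad\|u''\|_2\le\la^{1/2},\qquad\|u'''\|_1\le\la .
\]
These are unnormalized sequence norms. The rest of the section proves the following stability estimate.

\begin{proposition}\label{prop:stab}
There is a smooth vector field $Z$, depending linearly on $\Xi$, with the following properties. For $\Xi\in\KK$ we have $|Z|\lesssim K\de$ and $|\nabla Z|\lesssim K\de/(\al r)$, and $|h+\Lie_Zg|$ oscillates by $O(\al\de)$ on balls of radius $\de^2$. If in addition $T\Xi\in\NN$, then
\[
|h+\Lie_Zg|\lesssim\al\de,\qquad|e_j-Z(z_j)|\lesssim\de+\bar w_j,
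\]
for some numbers $\bar w_j\ge0$ with $\|\bar w\|_2\le\al\e$.
\end{proposition}

\subsection{From the observed pairs to all pairs}

Let $\Xi\in\KK$, and put
\begin{gather*}
G_i(y)=U(z_i,y)+\ip{e_i}{\nabla_xd(z_i,y)},\\
A=\frac1{N_L}\sum_i\chi_i\,v_i\otimes v_i,\qquad V=-A^{-1}\frac1{N_L}\sum_i\chi_iG_iv_i .
\end{gather*}
The counting bounds give $A\asymp\mathrm{Id}$. Write $V=V_0+V_1$ with $V_0=-A^{-1}\A e$. Then
\begin{equation}\label{eq:V}
|V_0|+L|\nabla V_0|\lesssim K\de,\qquad|V_1|\lesssim\de .
\end{equation}
The bound on $V_0$ comes from $\e=K\de$ if $k=0$, and from \eqref{eq:K3} if $k\ge1$. Finally let
\[
G(x,y)=U(x,y)+\ip{V(x)}{\nabla_xd(x,y)}+\ip{V(y)}{\nabla_yd(x,y)} .
\]

Work in a chart on a ball $B=B(y_0,\om)$. Call a function on $B$ \emph{tame} if it is within $O(\om^{s-1})$ of a function whose derivatives of each order $j\ge0$ are $O_j(L^{-j})$. Averages and smooth functions of tame functions are tame.

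If $L/2\le d(x,y_0)\le3L$, the components of $g$, $L^{-1}\exp_y^{-1}x$ and $L^{-1}\exp_x^{-1}y$ are tame functions of $y$. For $k\ge1$ this holds because they are bounded in $C^{s-1}$. For $k=0$ it holds because $g$ is Lipschitz and, by (G3), the $y$-derivatives of $\exp_y^{-1}x-(x-y)$ and $\exp_x^{-1}y-(y-x)$ are $O(L)$. Consequently $\nabla_xd$, $\nabla_yd$, $\chi_i$ and $A^{-1}$ are tame.

Call a function \emph{regular} if it is a sum of boundedly many averages of functions of the form $\e f$ or $fU(x,\cdot)$, with $f$ tame and $x$ as above. Thus $G_i$, $V$ and $G(x,\cdot)$ are regular.

\begin{lemma}\label{lem:sampling}
Let $f$ be regular on $B$, and let $I$ be a set of at most $n+1$ indices $i$ with $d(z_i,y_0)\le3L$. Let $J$ be the set of $j$ with $z_j\in B$ that are adjacent to all of $I$. Then
\[
\sup_B|f|\lesssim\tau+P^{1/4}N_\om^{-1}\sum_{j\in J}|f(z_j)| .
\]
\end{lemma}

\begin{proof}
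We have $(\om/L)^{n+s}\le\om^{s-1}$. So a tame function is within $O(\om^{s-1})$ of a polynomial of degree at most $n+s$. Also, $U(x,\cdot)$ is within $O(L\om^s)$ of a polynomial of degree less than $s$. By \eqref{eq:rel}, $f$ is therefore within $O(\e\om^{s-1}+L\om^s)=O(\tau)$ of a polynomial $q$ of degree at most $n+2s$.

Take a rescaled grid $\{y_m\}\subset B(y_0,\om/2)$, of bounded cardinality, that determines polynomials of this degree. If $c_*$ is small, then $\sup_B|q|\lesssim\sum_m|q(y'_m)|$ for any points $y_m'\in B(y_m,c_*\om)$. Each of these balls contains at least $cp^{n+1}N_\om$ points $z_j$ with $j\in J$. Averaging over these choices of $y_m'$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\Xi\in\KK$ and $u=T\Xi\in\NN$. Then $|e_j-V(z_j)|\lesssim\tau+\bar w_j$ for all $j$, and $|G|\lesssim\tau+W$ on $\{L\le d\le2L\}$, where
\[
\|\bar w\|_2\lesssim(P\la/N_L)^{1/2},\qquad\|W\|_{L^2(M\times M)}\lesssim P\la^{1/2}/N .
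\]
\end{lemma}

\begin{proof}
Put $w_{ij}=|u''_{ij}|+|u'''_{ij}|$ on $E$ and $w_{ij}=0$ elsewhere, so that $|u_{ij}|\le\tau+w_{ij}$. Let $\hat w_{ij}=N_\om^{-1}\sum w_{ij'}$, where the sum is over $z_{j'}\in B(z_j,\om)$.

Fix $j$. Take $n$ balls of radius $cL$ whose centres lie at distance $3L/2$ from $z_j$ in orthogonal directions. Let $S_m$ be the set of neighbours of $j$ in the $m$-th ball; then $|S_m|\gtrsim p^{n+1}N_L$. For $a\in S_1\times\dots\times S_n$, define a vector field $V^a$ on $B(z_j,\om)$ by
\[
G_{a_m}+\ip{V^a}{v_{a_m}}=0,\qquad m=1,\dots,n.
\]
This system is uniformly invertible, so $V^a$ is regular. Suppose that $z_{j'}\in B(z_j,\om)$ and that $j'$ is adjacent to all $a_m$. Then $u_{a_mj'}=\ip{e_{j'}-V^a}{v_{a_m}}$ at $z_{j'}$, whence
\begin{equation}\label{eq:anchor}
|e_{j'}-V^a(z_{j'})|\lesssim\sum_m|u_{a_mj'}| .
\end{equation}

For $i$ with $\chi_i(z_j)\ne0$, consider the regular function $f_{a,i}=G_i+\ip{V^a}{v_i}$. If $j'$ is also adjacent to $i$, then $f_{a,i}=u_{ij'}-\ip{e_{j'}-V^a}{v_i}$ at $z_{j'}$. By \eqref{eq:anchor} and Lemma \ref{lem:sampling},
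\[
|f_{a,i}(z_j)|\lesssim\tau+P^{1/4}\Big(\hat w_{ij}+\sum_m\hat w_{a_mj}\Big).
\]
This bounds $V^a-V$ at $z_j$, because $A(V^a-V)=N_L^{-1}\sum_i\chi_if_{a,i}v_i$. Add \eqref{eq:anchor} with $j'=j$ and average over $a$. We obtain $|e_j-V(z_j)|\lesssim\tau+\bar w_j$ with
\[
\bar w_j=P^{1/2}N_L^{-1}\sum_i(w_{ij}+\hat w_{ij}).
\]
Each index lies in $O(N_L)$ pairs of $E$. So the sequence $N_L^{-1}\sum_iw_{ij}$ has $\ell^2$-norm $O((\la/N_L)^{1/2}+\la/N_L)$, and here $\la\le N_L$. The local averaging that produces $\hat w$ is bounded on $\ell^2$ by Schur's test. This proves the bound on $\bar w$.

It follows that $|G(z_i,z_j)|\lesssim\tau+w_{ij}+\bar w_i+\bar w_j$ on $E$. Let $L\le d(x,y)\le2L$. Apply Lemma \ref{lem:sampling} first to $G(z_i,\cdot)$ with $I=\{i\}$, for each $z_i\in B(x,\om)$, and then to $G(\cdot,y)$ with $I=\emptyset$. This gives $|G|\lesssim\tau+W$ with
\[
W(x,y)=P^{1/2}N_\om^{-2}\sum(w_{ij}+\bar w_i+\bar w_j),
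\]
where the sum is over the pairs in $E$ with $z_i\in B(x,\om)$ and $z_j\in B(y,\om)$. The operator $N_\om^{-2}\sum$ has norm $O(1/N)$ from $\ell^2(E)$ to $L^2$, by the Cauchy--Schwarz inequality. From $\ell^1(E)$ to $L^2$ it has norm $O(\om^nN_\om^{-2})=O(1/(N\la))$. Since $(\bar w_i+\bar w_j)$ has norm $O((P\la)^{1/2})$ in $\ell^2(E)$, the bound on $W$ follows.
\end{proof}

\subsection{Recovering the metric from the eikonal equation}

Put $h_V=h+\Lie_Vg$ and $\zeta=P\la^{1/2}/(NL^{n/2})$. By \eqref{eq:cond}, $\zeta\le\de r^\nu/C_2$. Let $\mathcal X$ be the geodesic vector field on the unit sphere bundle $SM$, which carries the Liouville measure.

\begin{lemma}\label{lem:kin}
Let $\Xi\in\KK$, $T\Xi\in\NN$ and $f\in C^1(SM)$, and put $f^\sharp=|\mathcal Xf|+|f|/L$. Then
\[
\Big|\int_{SM}f\,h_V(v,v)\Big|\lesssim\tau\|f^\sharp\|_{L^1}+\zeta\|f^\sharp\|_{L^2}+(L\de/r)^2\|f\|_{L^1}.
\]
\end{lemma}

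\begin{proof}
Let $\tilde G(y,v,t)=G(\exp_y(-tv),y)$. Along the flow of $\mathcal X+\partial_t$, the point $x=\exp_y(-tv)$ and the vector $\nabla_xd(x,y)$ are constant, and $\nabla_yd=v$ is parallel. So \eqref{eq:K2} gives
\[
2(\mathcal X+\partial_t)\tilde G=h_V(v,v)+O((L\de/r)^2).
\]
Multiply by $L^{-1}\chi(t/L)f(y,v)$, integrate by parts, and use Lemma \ref{lem:cont}. For the term containing $W$, apply the Cauchy--Schwarz inequality and note that $L^{-1}dt\,dv\asymp L^{-n}d\mathrm{vol}(x)$ in polar coordinates at $y$.
\end{proof}

Let $\kappa(Y)$ be a smooth $O(n)$-equivariant kernel supported in $|Y|\le R$, whose values are linear maps between tensor spaces. For a tensor field $S$, put
\[
\kappa*S(x)=\int\kappa(Y)\mathcal PS(y)\,d\mathrm{vol}(y),
\]
in the notation of (G3). Differentiating in $x$, or integrating by parts in $y$, we see from (G3) that both $\nabla(\kappa*S)$ and $\kappa*\nabla S$ equal
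\begin{equation}\label{eq:comm}
-(\partial\kappa)*S+O\Big(\|S\|_\infty\int\big(|Y||\kappa|+|Y|^2|\partial\kappa|\big)dY\Big),
\end{equation}
with the appropriate contraction of indices.

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Fix a smooth radial function $\psi$, supported in the unit ball, with integral $1$ and with vanishing moments of orders $1,\dots,3n+20$. Write $\psi_t=t^{-n}\psi(\cdot/t)$. If $k=0$, let $b=\al r$. If $k\ge1$, let $b$ be the largest number of the form $2^j\al r$ that is at most $\al^3$. Sums over $t$ will run over $\al r,2\al r,\dots,b/2$, and they are empty for $k=0$. In Steps 1--3 the estimates assume $\Xi\in\KK$ and $T\Xi\in\NN$.

\smallskip\emph{Step 1: low frequencies.}
Choose a matrix-valued polynomial $Q$ with $\int_{S^{n-1}}Q(\vt)S(\vt,\vt)\,d\vt=S$ for all symmetric matrices $S$. Apply Lemma \ref{lem:kin} to the components of $f=\psi_b(Y)Q(\vt)$. For large $C_2$ this gives
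\[
|\psi_b*h_V|\lesssim\tau/b+\zeta b^{-1-n/2}+(L\de/r)^2\lesssim\al\de .
\]
By \eqref{eq:comm} and \eqref{eq:V}, $\psi_b*\Lie_Vg=\Lie_{\psi_b*V}g+O(bK\de)$. Hence
\begin{equation}\label{eq:low}
|\psi_b*h+\Lie_{\psi_b*V}g|\lesssim\al\de .
\end{equation}

\emph{Step 2: splitting the higher frequencies, for $k\ge1$.}
Write $\psi(Y)-\psi_2(Y)=\int m(\xi)e^{iY\cdot\xi}d\xi$. Let $\hat\xi=\xi/|\xi|$, and let $\Pi$ be the projection onto $\xi^\perp$. Every symmetric matrix splits as
\[
S=\Pi S\Pi+\xi\otimes q+q\otimes\xi,\qquad q=|\xi|^{-1}\big(S\hat\xi-\tfrac12S(\hat\xi,\hat\xi)\hat\xi\big).
\]
Define real equivariant kernels by
\[
\kappa(Y)S=\int m\,e^{iY\cdot\xi}\,\Pi S\Pi\,d\xi,\qquad\varpi(Y)S=\int m\,e^{iY\cdot\xi}\,iq\,d\xi .
\]
Since $m$ is a Schwartz function vanishing to high order at $0$, these kernels and their derivatives are $O((1+|Y|)^{-n-5})$. They satisfy
\[
(\psi-\psi_2)S_{ab}=(\kappa S)_{ab}-\partial_a(\varpi S)_b-\partial_b(\varpi S)_a ,
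\]
and Euclidean convolution with $\kappa$ annihilates symmetrized gradients.

Let $\ell=\al^2$, and let $\phi$ be a smooth radial cutoff that is supported in the unit ball and equals $1$ on the half ball. Put
\[
\kappa_t=t^{-n}\kappa(Y/t)\phi(Y/\ell),\qquad\varpi_t=t^{1-n}\varpi(Y/t)\phi(Y/\ell),\qquad Z_t=\varpi_t*h .
\]
Applying \eqref{eq:comm}, and estimating the terms in which a derivative falls on the cutoff, we obtain
\begin{equation}\label{eq:split}
\begin{aligned}
(\psi_t-\psi_{2t})*h&=\kappa_t*h+\Lie_{Z_t}g+O(\de t/\ell),\\
|\kappa_t*\Lie_Vg|&\lesssim K\de\big(t+\ell^{-1}(t/\ell)^5\big).
\end{aligned}
\end{equation}
Since $t\le\al^3$, both error terms have sum $O(\al\de)$.

\smallskip\emph{Step 3: filtered backprojection, for $k\ge1$.}
Put $Q(\vt,\xi)=\frac{n-1}2\big((n+1)\vt\otimes\vt-\Pi\big)$. The mean of $S(\vt,\vt)Q(\vt,\xi)$ over the unit vectors $\vt\perp\xi$ equals $\Pi S\Pi$. Define
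\[
f^0(Y,\vt)=\frac1{|S^{n-2}|}\int_{\vt^\perp}|\xi|\,m(\xi)Q(\vt,\xi)e^{iY\cdot\xi}d\xi .
\]
The identity $\int_{S^{n-1}}\int_{\vt^\perp}(\cdot)\,|\xi|\,d\xi\,d\vt=\int_{\R^n}\int_{S^{n-1}\cap\xi^\perp}(\cdot)\,d\vt\,d\xi$ shows that $\int f^0(Y,\vt)S(\vt,\vt)\,d\vt=\kappa(Y)S$. Therefore
\[
\kappa_t*h_V(x)=\int_{SM}f\,h_V(v,v),\qquad f=t^{-n}f^0(Y/t,\vt)\phi(Y/\ell).
\]
We have $\vt\cdot\partial_Yf^0=0$ and, by integration by parts in $\xi$,
\[
|f^0|+|\partial_Yf^0|+(1+|Y|)^{-1}|\partial_\vt f^0|\lesssim(1+|Y\wedge\vt|)^{-n-1}.
\]
Along a geodesic, (G3) gives $\dot Y=\vt+O(|Y||Y\wedge\vt|)$ and $\dot\vt=O(|Y\wedge\vt|)$. It follows that
\[
|\mathcal X(f^0(Y/t,\vt))|\lesssim(|Y|+t)(1+|Y\wedge\vt|/t)^{-n}.
\]
Thus $|f|+\ell f^\sharp\lesssim t^{-n}(1+|Y\wedge\vt|/t)^{-n}\mathbf 1_{|Y|\le\ell}$, and Lemma \ref{lem:kin} yields
\begin{equation}\label{eq:high}
\sum_t|\kappa_t*h_V|\lesssim\sum_t\Big(\frac\tau t+\frac{\zeta}{\ell^{1/2}t^{(n+1)/2}}+\frac{\de^2\ell}{r^2t}\Big)\lesssim\al\de .
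\end{equation}
In the last inequality we used that $t\ge\al r$, that $C_2$ is large, and that $\de\le r^3$ because $k\ge1$.

\smallskip\emph{Step 4: conclusion.}
Let $Z=\psi_b*V-\sum_tZ_t$. By \eqref{eq:K1}, $h-\psi_{\al r}*h=O(\al\de)$. We also have $\psi_{\al r}=\psi_b+\sum_t(\psi_t-\psi_{2t})$. So \eqref{eq:low}--\eqref{eq:high} give $|h+\Lie_Zg|\lesssim\al\de$.

By \eqref{eq:V} and $|Z_t|\lesssim t\de$, we have $|V-Z|\lesssim\de+K\de b/L\lesssim\de$. The estimate for $e_j$ now follows from Lemma \ref{lem:cont} and the second condition in \eqref{eq:cond}.

Finally, assume only that $\Xi\in\KK$. Then $|Z|\lesssim K\de$, and by \eqref{eq:comm},
\[
\nabla Z=-(\partial\psi_b)*V+\sum_t(\partial\varpi_t)*h+O(\al\de).
\]
The main term is $O(K\de/(\al r))$. By \eqref{eq:comm} again, its derivative is $O(K\de/(\al r)^2)$. This gives the remaining claims.
\end{proof}

\section{Determination of the manifold from the noisy data}

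\begin{proof}[Proof of Theorem \ref{thm:step}]
Assume that the event of Lemma \ref{lem:design} occurs and that the true configuration is $\de$-close to the pilot.

\smallskip\emph{The tests.}
Write $e-Z$ for $(e_j-Z(z_j))_j$, and fix a $\de^2$-net of $M$ with $O(\de^{-2n})$ points. Consider the following linear functionals $\Gamma(\Xi)$, each with a tolerance $a$:
\begin{enumerate}
\item the components of $h+\Lie_Zg$ at the net points, with $a=C\al\de$;
\item the components of $e_j-Z(z_j)$, with $a=C(\de+\al\e)$;
\item if $k\ge1$, the components of $\A(e-Z)$ and $\nabla\A(e-Z)$ at the net points, with $a=C\de$.
\end{enumerate}
There are $N^{O(1)}$ of them, since \eqref{eq:cond} implies $N\ge1/\de$. By Proposition \ref{prop:stab}, $|\Gamma(\Xi)|\le a$ whenever $\Xi\in\KK$ and $T\Xi\in\NN$. For (3) we use \eqref{eq:A} and $N^{-1}\sum\bar w_j\le\e N^{-1/2}\le\e^2\le\de$.

In terms of Minkowski functionals, this says that $|\Gamma(\Xi)|\le a\max\{\|\Xi\|_\KK,\|T\Xi\|_\NN\}$. By the Hahn--Banach theorem, $\Gamma$ extends from the graph of $T$ to the product space with the same bound. So there is $\gamma\in\R^E$ such that
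\begin{equation}\label{eq:HB}
\begin{gathered}
|\Gamma(\Xi)-\ip\gamma{T\Xi}|\le a\quad\text{for all }\Xi\in\KK,\\
\|\gamma\|_1\le a/\tau,\qquad\|\gamma\|_2\le a/\la^{1/2},\qquad\|\gamma\|_\infty\le a/\la .
\end{gathered}
\end{equation}
Take the solution of least $\ell^2$-norm. It depends only on the pilot and on $E$. Conditionally on these, the errors $(\eta_{ij})_E$ are still i.i.d. Bernstein's inequality and a union bound show that, with probability at least $1-\frac12e^{-\la}$, we have $|\ip\gamma\eta|<C_3a$ for all the functionals. Here $C_3$ depends only on the model parameters.

The new configuration is any $(M',z')$ that is $\de$-close to the pilot and satisfies, for all the functionals,
\begin{equation}\label{eq:test}
\Big|\sum_E\gamma_{ij}\big(D_{ij}-d_{M'}(z_i',z_j')\big)\Big|<C_3a .
\end{equation}
The true configuration has these properties. They are open conditions, so here and in Lemma \ref{lem:start} we may take the first suitable member of a fixed countable dense family of configurations. This makes the procedure measurable. If the weights or the configuration do not exist, we return an arbitrary fixed configuration.

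\smallskip\emph{The error is halved.}
Represent the true and the new configuration as $(M,g_1,z^1)$ and $(M,g_2,z^2)$, with triples $\Xi_1,\Xi_2$, as in Lemma \ref{lem:lin}. Let $\Xi=(h,U,e)=\Xi_1-\Xi_2\in C\KK$, and let $Z$ be the associated field. By \eqref{eq:lin}, \eqref{eq:HB} and \eqref{eq:test}, $|\Gamma(\Xi)|\lesssim a$ for every $\Gamma$. We pass from the net to all of $M$ using \eqref{eq:A} and the oscillation bound in Proposition \ref{prop:stab}. This gives
\begin{equation}\label{eq:out}
|h+\Lie_Zg|\lesssim\al\de,\quad|e_j-Z(z_j)|\lesssim\de+\al\e,\quad\|\A(e-Z)\|_{C^1}\lesssim\de\ \ (k\ge1).
\end{equation}

Let $\varphi_t$ be the flow of $Z$. For $S=h$ or $S=g_1-g$, and $0\le t\le1$,
\[
|\varphi_t^*S-S|\lesssim\|Z\|_\infty\|\nabla S\|_\infty+\|Z\|_{C^1}\|S\|_\infty=o(\de).
\]
Therefore
\[
\varphi_1^*g_1-g_2=\int_0^1\varphi_t^*(\Lie_Zg+h)\,dt+o(\de)=O(\al\de).
\]
For small $\al$, the map $F=\varphi_1^{-1}\colon(M,g_1)\to(M,g_2)$ thus has bi-Lipschitz constant less than $1+\de/2$.

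Let $e'_j$ be the displacement from $z_j^2$ to $F(z_j^1)$, defined by the exponential map of $g_2$. In a chart,
\[
e'_j=e_j-Z(z_j)+O(\e^2+\e\|Z\|_{C^1})=e_j-Z(z_j)+o(\de).
\]
By \eqref{eq:out}, $|e_j'|<\e/2$ when $K$ is large and $\al$ is small. The value of $\e$ corresponding to $\de/2$ is at least $\e/2$, so the condition on the positions holds.

If $k\ge1$, let $\A'$ be the operator $\A$ of the new configuration. By Lemma \ref{lem:lin}, the kernels of $\A'$ and $\A$ differ by $O(\de/r^2+\e)$ in $C^1$. Since $\e\le r^2$,
\[
\|\A'e'\|_{C^1}\lesssim\|\A(e-Z)\|_{C^1}+\e(\de/r^2+\e)+o(\de)\lesssim\de .
\]
This is less than $K\de/2$ for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By discarding points, we may assume that $N$ is the least integer satisfying \eqref{eq:N}. Put $\la=\log(2N/\theta)$; then $\la\lesssim\la_0\log C_0$. Choose $m$ with $2^m\de\in(\de_1/2,\de_1]$. Label the pairs independently, giving the label $0$ with probability $\frac13$ and the label $t\in\{1,\dots,m\}$ with probability $(t+1)^{-2}$. The remaining pairs are not used.

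Apply Lemma \ref{lem:start} to the pairs with label $0$, which follow the model with $\Phi/3$ and $\Phi^1/3$. Then, for $t=m,\dots,1$, apply Theorem \ref{thm:step} with accuracy $2^t\de$ to the pairs with label $t$. At accuracy $\de$, the three conditions \eqref{eq:cond} require $N$ to exceed constant multiples of
\[
\begin{array}{llll}
P\la\,\de^{-3/2},&P^2\la\,\de^{-2},&P\la^{1/2}\de^{-2}&(k=0,\ n=2),\\[2pt]
P\la\,\de^{-(2n+3)/4},&P^2\la\,\de^{-(n+1)/2},&P\la^{1/2}\de^{-(2n+3)/4}&(k=0,\ n\ge3),\\[2pt]
P\la\,\de^{-n(s+1)/s^2},&P^2\la\,\de^{-(s+1)/s},&P\la^{1/2}\de^{-a_*}&(k\ge1).
\end{array}
\]
In round $t$, the factor $P$ grows polynomially in $t$, while the powers of $2^t\de$ decay exponentially. Hence \eqref{eq:N}, with $C_0$ large, implies the conditions in every round, and also the hypothesis of Lemma \ref{lem:start}.

The total probability of failure is at most $\theta/2+me^{-\la}\le\theta$. Otherwise the true configuration is $\de$-close to the final one, and Proposition \ref{prop:gauge} provides a diffeomorphism with bi-Lipschitz constant $1+C\de$. For $k=0$, the distances between the marked points are correct up to $O(K\de)$. Replacing $\de$ by a small constant multiple of itself completes the proof.
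\end{proof}

\section{Lower bounds for the number of sample points}

Let $\mu$ be Lebesgue measure on $\R^n/\Z^n$, and let $M_f$ be this torus with the metric $(1+f)^2dx^2$. If $\|f\|_{C^s}$ is small, then $\mu$ is admissible and $M_f\in\MM_k$. The injectivity radius bound follows from Klingenberg's lemma, since the curvature is small and the geodesics are almost straight.

Let $0\le\phi\le1$ be a cutoff as in Section 3, and let $b_a(x)=cr^s\phi((x-a)/r)$. We first note that the Lipschitz distance between $M_{b_a}$ and $M_0$ is at least $c'r^s$. Indeed, take a square with centre $a$ and diagonals of length $4r$. Its sides miss the support of $b_a$ and keep their lengths. A path joining opposite vertices either avoids $B(a,r/4)$ or runs for length at least $r/2$ in $B(a,r/2)$. So both diagonals grow by a factor of at least $1+c''r^s$. In Euclidean space, the sum of the squared diagonals of a quadrilateral is at most the sum of its squared sides, with equality for a square. This proves the claim.

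We take $r^s$ to be a large constant multiple of $\de$. A successful procedure then distinguishes $M_f$ with $f=o(r^s)$ from $M_f$ with $f=b_a+o(r^s)$, and both error probabilities are at most $\theta$. We may reveal the points $X_i$ to the procedure.

\begin{proof}[Proof of Theorem \ref{thm:lower}(1)]
Let $\Delta_a$ be the vector of differences between the sample distances in $M_{b_a}$ and in $M_0$. Its entries lie in $[0,Cr^{s+1}]$. An entry vanishes unless the shortest flat segment meets $B(a,r)$, which has probability $O(r^{n-1})$. If $a$ and $a'$ are at least $r^{1/2}$ apart, a segment meeting both balls has its direction within $O(r^{1/2})$ of one of boundedly many directions. Hence, with $S=N^2r^{2s+n+1}$,
\[
\E\|\Delta_a\|_2^2\lesssim S,\qquad\E\ip{\Delta_a}{\Delta_{a'}}\lesssim Sr^{1/2}.
\]
The Kullback--Leibler divergence between the laws for $M_0$ and $M_{b_a}$ is thus $O(S)$. The Bretagnolle--Huber inequality \cite[Ch.~2]{Ts} gives $S\gtrsim\log(1/\theta)$.

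Suppose now that $S\le c\log(1/r)$ with $c$ small. Take $J=\lfloor r^{-1/8}\rfloor$ centres that are $r^{1/2}$-separated, and call a centre good if $\|\Delta_a\|_2^2\le\frac12\sigma^2\log J$. By Markov's inequality, with probability at least $0.9-o(1)$ there are $J'\ge0.9J$ good centres and $\ip{\Delta_a}{\Delta_{a'}}\le r^{1/8}$ for all $a\ne a'$. Given such sample points, the $\chi^2$-divergence of the uniform mixture over the good centres from the law for $M_0$ is
\[
J'^{-2}\sum_{a,a'\text{ good}}\exp\big(\ip{\Delta_a}{\Delta_{a'}}/\sigma^2\big)-1=o(1).
\]
So the mixture over all centres is within $0.2+o(1)$ of the law for $M_0$ in total variation. This contradicts $\theta\le\frac18$. Hence $S\gtrsim\la_0$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(2)]
We add a fine random perturbation to the metric, and we let $\Phi$ favour those pairs for which it cancels the effect of the bump $b_0$. Put $\gamma=1/(2s+2)$, $\ell=r^{\gamma/2}$ and $\la=\log(1/r)$, and choose $\varrho\asymp r^{1+\gamma}$ with $1/\varrho\in\Z$. We show that no procedure succeeds if
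\begin{equation}\label{eq:smallN}
N\le r^{1-(1+\gamma/2)n/2}\asymp\de^{-a''}.
\end{equation}

\emph{The metrics.}
For $q\in\varrho\Z^n/\Z^n$, let $\xi_q$ be independent standard Gaussian variables, and let $[\xi_q]$ be the nearest point of $[-3\la,3\la]$. For $\iota\in\{0,1\}$ put
\[
f_\iota(x)=\iota b_0(x)+c\varrho^s\la^{-1}\sum_q[\xi_q]\,\phi\Big(\frac{x-q}{\sqrt n\varrho}\Big),
\]
and let $d_\iota$ be the distance in $M_{f_\iota}$. Only pairs at flat distance less than $\frac14$ can be observed, and we consider only these. The Euclidean curvature of a geodesic is $O(|\nabla f_\iota|)$, and a minimizing geodesic spends length $O(r)$ in $B(0,r)$. So it turns by $O(\varrho^{s-1}+r^s)=O(\varrho)$ in total. For every $\xi$, it therefore stays within $O(\varrho)$ of the flat segment.

Call a pair \emph{critical} if its segment meets $B(0,2r)$. We have $0\le d_1-d_0\lesssim r^{s+1}$, and $d_1=d_0$ for pairs that are not critical.

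\smallskip\emph{The functions $\Phi$.}
For a critical pair $(x,y)$ with $|x-y|\ge\ell$, let $\mathcal Q$ be the set of grid points within $C\varrho$ of the middle third of its segment, with $C$ large. Then $|\mathcal Q|\asymp|x-y|/\varrho$. Write $\xi=\xi^\perp+t|\mathcal Q|^{-1/2}\mathbf 1_{\mathcal Q}$ with $\xi^\perp\perp\mathbf 1_{\mathcal Q}$. The variable $t$ is standard Gaussian and independent of $\xi^\perp$.

Fix $\xi^\perp$ with $\max_{\mathcal Q}|\xi_q^\perp|\le\la$. For $|t|\le2\la$, the length of each curve is affine in $t$. For every minimizer its slope is comparable to
\[
\varsigma=\varrho^s\la^{-1}|x-y|\,|\mathcal Q|^{-1/2}\gtrsim\la^{-1}r^{s+1/2+\gamma(s+3/4)} .
\]
So $d_\iota(x,y)$ increases in $t$ with slope comparable to $\varsigma$. Since $\gamma(s+\frac34)<\frac12$, we have $d_1-d_0=o(\varsigma/\la)$.

Let $p_\iota$ be the density of the image, under $t\mapsto d_\iota(x,y)$, of the Gaussian measure restricted to $[-2\la,2\la]$. A value taken by one of the two functions at some $|t|\le\la$ is taken by the other at $t+o(1/\la)$. Hence $c_1\le p_0/p_1\le1/c_1$ at almost all such values, if $c_1$ is small. Define
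\[
\Phi_\iota(x,y)=\Phi^1(d_\iota)\,\max\Big\{c_1,\frac{\min\{p_0,p_1\}}{p_\iota}(d_\iota)\Big\},\qquad d_\iota=d_\iota(x,y).
\]
In all cases not covered by this construction, put $\Phi_\iota=\Phi^1(d_\iota)$. For each $\xi$ the function $\Phi_\iota$ is admissible.

Given $\xi^\perp$ as above, consider the law of the distance on the event that the pair is observed. Under both hypotheses it has density $\Phi^1\min\{p_0,p_1\}$, up to a mass $O(e^{-\la^2/2})$.

\smallskip\emph{Independence of the pairs.}
The expected number of critical sample pairs shorter than $\ell$ is $O(N^2\ell^{n+1}r^{n-1})$. Next, count the cases in which the segment of one sample pair comes within $O(\varrho)$ of the middle third of another, critical, segment of length at least $\ell$. Their expected number is
\[
O\Big(N^2r^{n-1}\big(N^2\varrho^{n-2}+N(\varrho/\ell)^{n-1}\big)\Big),
\]
where the second term accounts for pairs with a common endpoint. Both expectations are $o(1)$ by \eqref{eq:smallN}.

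Fix sample points for which neither situation occurs. The sets $\mathcal Q$ are then disjoint. Condition on the component of $\xi$ orthogonal to all the vectors $\mathbf 1_{\mathcal Q}$. With probability $1-o(1)$, its entries are at most $\la$ in absolute value. The variables $t$ are independent, and each affects only the distance and the observation probability of its own pair. Thus the laws of the data under the two hypotheses differ by $o(1)+O(N^2e^{-\la^2/2})=o(1)$ in total variation. Since $f_\iota=\iota b_0+o(r^s)$, no procedure succeeds.
\end{proof}

\appendix
\section{Smoothing a bi-Lipschitz map}

The proof of the next result uses harmonic replacement on dyadic scales, as in Campanato's approach to Schauder theory.

\begin{proposition}\label{prop:gauge}
Let $(M,g),(\tilde M,g_{\tilde M})\in\MM_k$, let $\de$ be small, and let $r=\de^{1/s}$. For every $(1+\de)$-bi-Lipschitz homeomorphism $G\colon M\to\tilde M$ there is a smooth diffeomorphism $G'$, bounded in $C^{s+1}$ in harmonic charts, such that $d(G,G')\lesssim\de r$ and the tensor $h=G'^*g_{\tilde M}-g$ satisfies $|h|+r|\nabla h|\lesssim\de$.
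\end{proposition}

\begin{proof}
Fix $x\in M$, and let $f$ be a harmonic coordinate near $G(x)$, composed with $G$. In a chart at $x$, the Lipschitz function $f$ is a weak solution of $\partial_a(\hat A^{ab}\partial_bf)=0$, where $\hat A=A+O(\de)$ almost everywhere and $A=\sqrt{\det g}\,g^{-1}$. Let $f_t$ be the $g$-harmonic function on the coordinate ball $B_t(x)$ with the same boundary values as $f$. Then
\[
\partial_a\big(A^{ab}\partial_b(f-f_t)\big)=\partial_a\big((A-\hat A)^{ab}\partial_bf\big),
\]
so $|f-f_t|\lesssim\de t$ by \cite[Theorem 8.16]{GT} and scaling. By (G1), the harmonic function $f_t-f_{2t}$ has $C^{s+1}$-norm $O(\de t^{-s})$ on $B_{t/2}(x)$. These norms have a bounded sum over dyadic $t$ between $Cr$ and $R$. Thus on each ball of radius $10r$, the map $G$ is within $O(\de r)$ of a smooth map bounded in $C^{s+1}$.

Embed $\tilde M$ in a Euclidean space using harmonic charts and cutoff functions. Let $\pi$ be the retraction of a tubular neighbourhood along a smoothed normal bundle. The size of the neighbourhood and the $C^{s+1}$-norms of both maps are controlled by (G1). Regard the local approximations as vector-valued. Two that overlap differ by $O(r^{s+1})$, so by interpolation their derivatives of order $j\le s+1$ differ by $O(r^{s+1-j})$. Glue them with a partition of unity on the scale $r$ and apply $\pi$. We obtain a map $G'$ that is bounded in $C^{s+1}$ and satisfies $d(G,G')\lesssim\de r$. In particular, $h$ is bounded in $C^s_*$.

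The map $G'$ changes a distance $t$ by $O(\de(t+r))$. Taking $t=\sqrt{\de r}$ and using the $C^2$-bound, we find that $m=\max|h|$ is $O(\sqrt{\de r})$. So $G'$ is a local diffeomorphism, injective on balls of a fixed radius. Since $G'(x)=G'(y)$ forces $d(x,y)\lesssim\de r$, it is a diffeomorphism.

Interpolation between $L^\infty$ and $C^s_*$ gives $|\nabla h|\lesssim m^{1-1/s}$. Choose a unit vector $v$ with $|h(v,v)|=m$. Of the metrics $g$ and $g+h$, take the one in which $v$ is longer, and follow its geodesic in the direction $v$ for length $t=cm^{1/s}$. Along this curve, the value of $h$ on the tangent vector keeps its sign and has size at least $m/2$. So the curve is shorter by at least $c'mt$ in the other metric. Hence $mt\lesssim\de(t+r)$. This gives $m\lesssim\de$, and then $|\nabla h|\lesssim\de/r$.
\end{proof}

\end{document}
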